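\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=2.5cm,bottom=3cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation and Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bD}{\mathbf{D}}
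\newcommand{\bl}{\mathbf{l}}
\newcommand{\ehk}{e_{\mathrm{HK}}}

\title{One curve is universal for limit Hilbert-Kunz multiplicities and Frobenius-Poincar\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix any smooth projective curve $C$ of genus at least two over $\Qb$. We prove that the Hilbert-Kunz multiplicities of the reductions modulo $p$ of an arbitrary variety over $\Qb$ are approximated, uniformly in $p$, by linear combinations of Hilbert-Kunz multiplicities of homogeneous ideals in the coordinate rings of the powers $C^n$. The same holds for Hilbert-Kunz density functions, Frobenius-Poincar\'e functions and the cohomology of Frobenius pullbacks of vector bundles. Consequently all these invariants have limits as $p\to\infty$ if and only if the Hilbert-Kunz multiplicities on the powers of this one curve do. Over an arbitrary algebraically closed field of characteristic zero, we prove the same statements with the curve allowed to vary.
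\end{abstract}
\maketitle

\section{Introduction}

This article concerns the dependence of Hilbert-Kunz theory on the characteristic. Let $R$ be a standard graded domain of dimension $d\ge 2$ in characteristic zero, and let $I$ be a homogeneous ideal of finite colength. Each reduction $(R_s,I_s)$ to characteristic $p$ has a Hilbert-Kunz multiplicity $\ehk(R_s,I_s)$, a Hilbert-Kunz density function $f_{R_s,I_s}$ \cite{Tri18} and a Frobenius-Poincar\'e function $F(R_s,I_s)$ \cite{Muk}. The natural way to define these invariants in characteristic zero is to let $p$ tend to infinity. Whether the limits exist is open, even for hypersurfaces; see the introduction of \cite{CR}.

The limit multiplicity is known to exist for diagonal hypersurfaces \cite{GM}, for simple singularities \cite{CR} and for two-dimensional graded domains \cite{Tri07}. In the last case, all three invariants are read off from Harder-Narasimhan filtrations on a curve; see \cite[Section 6]{Muk}. Trivedi \cite{Tri19} deduced that the limits exist for a Segre product of two-dimensional rings, with respect to a Segre product of ideals.

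Products of curves are very special varieties. By work of Serre and Schoen \cite{Sch}, there are already surfaces that no product of curves dominates. We show that, nevertheless, the general problem is equivalent to extending Trivedi's theorem from product ideals to all homogeneous ideals of the same rings. Over $\Qb$, a single curve is enough.

To be precise, let $K$ be an algebraically closed field of characteristic zero. By a \textit{Frobenius invariant} over $K$ we mean one of the following real functions of the reduction $s$. In (4), it is also a function of $q=p^e$.
\begin{enumerate}
\item $\ehk(B_s,I_s)$, where $B$ is a finitely generated domain over $K$ and $I$ is primary to a maximal ideal.
\item $f_{R_s,I_s}(x)$, where $(R,I)$ is a graded pair over $K$ as above and $x\in\mathbb R$.
\item The real or imaginary part of $F(R_s,I_s)(y)$, where $y\in\mathbb C$.
\item $h^i(X_s,F^{e*}E_s)/q^{\dim X}$, where $E$ is a vector bundle on a projective variety $X$ over $K$.
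\end{enumerate}
For an embedded smooth projective curve $C$ with homogeneous coordinate ring $A$, let $T_n(C)=\bigoplus_l A_l^{\otimes n}$ be the coordinate ring of $C^n$ in its Segre embedding.

\medskip
\noindent\textbf{Theorem A:} \textit{Let $u$ be a Frobenius invariant over $K$ and let $\varepsilon>0$. There are a curve $C$, real numbers $c_0,\dots,c_t$ and ideals $J_i\subseteq T_{n_i}(C)$ of finite colength, each generated in a single degree, such that
$$\Big|u-c_0-\sum_{i=1}^t c_i\,\ehk\big(T_{n_i}(C)_s,J_{i,s}\big)\Big|<\varepsilon$$
for general $s$ (and, in case (4), all large $q$).}

\medskip
The ideals and the coefficients do not depend on the characteristic. When $K=\Qb$, ``for general $s$'' means ``at all primes outside finitely many residue characteristics''.

\medskip
\noindent\textbf{Theorem B:} \textit{If $K=\Qb$, the curve in Theorem A can be taken to be any prescribed embedded curve of genus at least two.}

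\medskip
\noindent\textbf{Corollary C:} \textit{Let $C$ be an embedded curve of genus at least two over $\Qb$, for example the Fermat quartic. The following are equivalent.
\begin{enumerate}
\item[(a)] The limit Hilbert-Kunz multiplicity exists for every $n$ and every ideal of finite colength in $T_n(C)$ generated in a single degree.
\item[(b)] The limit Hilbert-Kunz multiplicity exists for every finitely generated domain over $\Qb$ and every ideal primary to a maximal ideal.
\item[(c)] For every graded pair over $\Qb$, the density functions converge uniformly as $p\to\infty$.
\item[(d)] For every graded pair over $\Qb$, the Frobenius-Poincar\'e functions converge, uniformly on compact sets, to an entire function.
\end{enumerate}
The same equivalences hold over any $K$ if (a) is required for all curves over $K$.}

\medskip
We do not prove that these equivalent statements hold. Corollary C shows where the difficulty lies: if the limit fails to exist for some ring over $\Qb$, then it fails on a power of every curve of genus at least two. Trivedi \cite{Tri19} asks whether the existence of the limit multiplicity implies that of the limit density function. The implication (b)$\Rightarrow$(c) gives a positive answer for all pairs taken together.

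The proof passes through dimensions of solution spaces of linear systems whose coefficients are $q$-th powers. These are introduced in Section \ref{systems}. In Section \ref{rings} we replace a hypersurface first by a thin neighbourhood of it, and then by a finite set of fat points that is independent of $p$. This moves the problem to a product of projective lines, with fractional orders of vanishing at finitely many points of each line. Belyi's theorem reduces the number of points to three. In Section \ref{onecurve} we produce three fractional orders of vanishing from the three diagonals of $C^3$, using the negativity of the diagonal of $C\times C$. In Section \ref{ideals} we return to ideals.

Some ingredients have well-known relatives. Lemma \ref{sampling} uses the method of multiplicities, as in \cite{DKSS}. Lemma \ref{descent} is a form of the correspondence between equivariant and parabolic bundles \cite{Bis}. The filtration by powers of the diagonal in Lemma \ref{diagonal} also underlies the instability of $F^*F_*\cO_C$ studied in \cite{JRXY}. A passage from the cohomology of Frobenius pullbacks to Hilbert-Kunz multiplicities of ideals in a larger ring appears in \cite{Bre}. Theorem B is in the spirit of the universal curves of Bogomolov and Tschinkel \cite{BT}, but it needs no result on unramified correspondences.

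\begin{notation}
Throughout, $K$ is algebraically closed of characteristic zero. Curves are smooth, projective and connected. A \textit{graded pair} consists of a standard graded domain of dimension at least two and a homogeneous ideal of finite colength. In characteristic $p$ we write $q=p^e$. The matrix $\Phi^{[q]}$ is obtained by raising the entries of $\Phi$ to the $q$-th power. We drop the subscript $s$ from reductions when no confusion is possible. Constants in $O(\cdot)$, and the meaning of ``large $q$'', may depend on $s$. Named constants never do.
\end{notation}

\section{Background material}

\subsection{Reduction modulo $p$}
Any finite collection of varieties, morphisms, sheaves and rational functions over $K$ is defined over a finitely generated subring $\Lambda\subseteq K$. For a closed point $s\in\operatorname{Spec}\Lambda$, the \textit{reduction at $s$} is the base change to an algebraic closure $k$ of the residue field of $s$. A statement holds \textit{for general $s$} if it holds at all closed points of a dense open subset of $\operatorname{Spec}\Lambda$. By Chevalley's theorem, this is unaffected by enlarging $\Lambda$. We freely use that integrality, smoothness, Hilbert functions, and the exactness of finitely many given sequences are preserved for general $s$.

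Let $u(s,q)$ be a real function defined for general $s$ and large $q$. Set
$$\|u\|=\inf\{\varepsilon\mid \limsup_{q\to\infty}|u(s,q)|\le\varepsilon\ \text{for general }s\}\in[0,\infty].$$
We write $u\sim v$ if $\|u-v\|=0$, and we say that $u$ \textit{has a limit} if $u\sim c$ for a constant $c$. For functions of $s$ alone, this is the notion used in \cite{Tri07,Tri19}. Over $\Qb$ it is convergence as $p\to\infty$.

Given a set $\mathcal S$ of functions, let $\langle\mathcal S\rangle$ be the closure, with respect to $\|\cdot\|$, of the real span of $\mathcal S\cup\{1\}$. If every member of $\mathcal S$ has a limit, then so does every member of $\langle\mathcal S\rangle$.

\subsection{Density functions and Frobenius-Poincar\'e functions}
For a graded pair of dimension $d$ in characteristic $p$, the limit
$$f_{R,I}(x)=\lim_{q\to\infty}q^{1-d}\dim(R/I^{[q]})_{\lfloor xq\rfloor}$$
exists and is continuous with compact support \cite[Theorem 1.1]{Tri18}. By \cite[Section 4]{Muk},
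\begin{equation}\label{fourier}
F(R,I)(y)=\int_0^\infty f_{R,I}(x)e^{-ixy}\,dx,\qquad F(R,I)(0)=\ehk(R,I).
\end{equation}

\begin{lemma}\label{monotone}
Let $E\to E'$ be a homogeneous map of finitely generated torsion-free modules over a graded or multigraded domain. Suppose that the ring has a nonzero element of degree $l'-l$. On passing from degree $l$ to degree $l'$, the rank and the nullity each increase by an amount between $0$ and $\dim E_{l'}-\dim E_l$.
\end{lemma}
\begin{proof}
Multiplication by that element is injective on the kernel and on the image. The two increases add up to $\dim E_{l'}-\dim E_l$.
\end{proof}

\begin{lemma}\label{lipschitz}
Let $(R,I)$ be a graded pair over $K$. For general $s$, the functions $f_{R_s,I_s}$ are supported in a common compact interval and have a common Lipschitz constant.
\end{lemma}
\begin{proof}
Let $I$ be generated in degrees $d_1,\dots,d_\mu$ and contain $R_{l_0}$. Then $I^{[q]}$ contains $R_l$ for all $l\ge l_0\mu q$. For the Lipschitz bound, apply Lemma \ref{monotone} to $\bigoplus_jR(-d_jq)\to R$. The Hilbert function of $R_s$ is independent of general $s$.
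\end{proof}

\subsection{Segre products}
Let $J\subseteq T$ and $J'\subseteq T'$ be ideals of standard graded rings, both generated in degree $b$. Let $J\#J'$ be the ideal of $T\#T'=\bigoplus_l T_l\otimes T'_l$ generated by $J_b\otimes J'_b$. Then
\begin{equation}\label{segre}
\big((J\#J')^{[q]}\big)_l=(J^{[q]})_l\otimes (J'^{[q]})_l .
\end{equation}
If $J$ and $J'$ have finite colength, so does $J\#J'$. Compare Trivedi's product formula for density functions in \cite{Tri18}. For an embedded curve $C$, set
$$\cH(C)=\big\langle\, \ehk(T_n(C)_s,J_s)\ \big|\ n\ge1,\ J\text{ of finite colength and generated in one degree}\,\big\rangle .$$

\section{Linear systems on powers of a curve}\label{systems}

For a $\Q$-divisor $D$ on a smooth projective variety, let $L(D)=H^0(\cO(\lfloor D\rfloor))$, viewed inside the function field. A $\Q$-divisor on $C^n$ is \textit{split} if it has the form $D=\sum_i \mathrm{pr}_i^*D^{(i)}$. In that case $L(D)=\bigotimes_i L(D^{(i)})$, and Riemann-Roch gives
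$$\dim L(qD)=q^n\prod_i\max(\deg D^{(i)},0)+O(q^{n-1}).$$

\begin{definition}
A \textit{system} on $C^n$ consists of $\Q$-divisors $\bD=(D_1,\dots,D_r)$ and a matrix $\Phi$ over $K(C^n)$ with $r$ columns. Set
$$\kappa(\bD,\Phi)(s,q)=q^{-n}\dim\Big\{h\in\bigoplus_j L(qD_j)\ \Big|\ \Phi^{[q]}h=0\Big\}.$$
The system is \textit{integral} if every $D_j$ is integral, and \textit{split} if every $D_j$ is split. We use three closed spans:
\begin{itemize}
\item $\cK(C)$ is spanned by the functions $\kappa$ of integral systems on the powers of $C$;
\item $\cP$ is spanned by those of split systems on the powers of $\PP^1$;
\item $\cP_3\subseteq\cP$ is spanned by those of split systems in which every $D_j^{(i)}$ has integral coefficients outside $\{0,1,\infty\}$.
\end{itemize}
\end{definition}

The goal of this section is the following comparison.

\begin{proposition}\label{covers}
\begin{enumerate}
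\item If $C'\to C$ is finite, then $\cK(C)\subseteq\cK(C')$. Equality holds if the cover is \'etale.
\item Given $u\in\cP$ and $\varepsilon>0$, there are a curve $C$ and $v\in\cK(C)$ with $\|u-v\|<\varepsilon$.
\item If $K=\Qb$, then $\cP=\cP_3$.
\end{enumerate}
\end{proposition}

For a cover $\pi:C'\to C$, we also write $\pi$ for the induced map $C'^n\to C^n$.

\begin{lemma}\label{pullback}
For a split system on $C^n$, we have $\kappa(\pi^*\bD,\pi^*\Phi)\sim(\deg\pi)^n\kappa(\bD,\Phi)$.
\end{lemma}
\begin{proof}
Fix a general $s$ and a basis $(e_a)$ of $k(C')$ over $k(C)$. There is an effective divisor $Z$ on $C$ with $\bigoplus_a\cO(-Z)e_a\subseteq\pi_*\cO_{C'}\subseteq\bigoplus_a\cO(Z)e_a$. Hence, for every $\Q$-divisor $D$ on $C$,
$$\bigoplus_aL(\lfloor qD\rfloor-Z)e_a\subseteq L(q\pi^*D)\subseteq\bigoplus_aL(\lceil qD\rceil+Z)e_a .$$
Take tensor products over the $n$ factors. The products of the $e_a$ form a basis of $k(C'^n)$ over $k(C^n)$, and $\Phi^{[q]}$ acts separately on the coefficients with respect to this basis. Changing the source by a subspace of codimension $O(q^{n-1})$ changes the nullity by $O(q^{n-1})$. The result follows.
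\end{proof}

\begin{lemma}\label{descent}
Let $\pi:C'\to C$ be Galois, possibly the identity, and unramified outside a finite set $\Sigma\subseteq C$. Let $H$ be an ample split integral divisor on $C^n$. For every integral system $(\bD,\Phi)$ on $C'^n$, there is a split system $(\bD',\Phi')$ on $C^n$ with $\kappa(\bD,\Phi)\sim\kappa(\bD',\Phi')$ and $D'_j=mH+A_j$. Here $m\ge2$ is an integer and each $A_j^{(i)}$ is supported on $\Sigma$.
\end{lemma}
\begin{proof}
For a vector bundle $E$ on $X'=C'^n$ and a subspace $W$ of its generic fibre, put
$$\kappa(E,W)=q^{-n}\dim\big(H^0(F^{e*}E)\cap F^{e*}W\big).$$
Then $\kappa(\bD,\Phi)=\kappa(E_0,W_0)$, where $E_0=\bigoplus_j\cO(D_j)$ and $W_0=\ker\Phi$. Let $G=\operatorname{Gal}(C'/C)^n$, and set $E=\bigoplus_{\gamma\in G}\gamma^*E_0$ and $W=\bigoplus_{\gamma\in G}\gamma^*W_0$. The pair $(E,W)$ is $G$-equivariant, and $\kappa(E,W)=|G|\,\kappa(\bD,\Phi)$.

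Let $\mathcal A$ be the finite set of split $\Q$-divisors $A$ such that each $A^{(i)}$ is supported on $\Sigma$, has coefficients in $[0,1)$, and pulls back to an integral divisor. The group $G$ acts on $\cO(\pi^*A)\subseteq K(X')$. The stabilizer $G_x$ of a point $x\in X'$ is a product of cyclic groups, each acting faithfully on the tangent line of its factor. So every character of $G_x$ is the fibre at $x$ of some $\cO(\pi^*A)$. Therefore the $G_x$-linear maps $E(x)\to\cO(\pi^*A)(x)$, for $A\in\mathcal A$, are jointly injective.

Choose $m\ge2$ such that the coherent sheaves $\big(\pi_*\mathcal{H}om(E,\cO(\pi^*A))\big)^G\otimes\cO(mH)$ are globally generated. Taking $G$-invariants is exact in characteristic zero. Hence every $G_x$-linear map of fibres lifts to an equivariant map $E\to\cO(\pi^*(mH+A))$. Taking bases of the spaces of these maps, we obtain an equivariant embedding of $E$ as a subbundle of $\bigoplus_j\cO(\pi^*D'_j)$, with $D'_j$ of the required form.

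The image of $W$ is $G$-stable. By Galois descent it is the kernel of $\pi^*\Phi'$ for a matrix $\Phi'$ over $K(C^n)$. For general $s$, the sheaf $F^{e*}E$ is a subbundle of $\bigoplus_j\cO(q\pi^*D_j')$. So a section of the latter that lies generically in $F^{e*}W$ is a section of $F^{e*}E$. By Lemma \ref{pullback},
$$\kappa(E,W)=\kappa(\pi^*\bD',\pi^*\Phi')\sim|G|\,\kappa(\bD',\Phi').\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{covers}:}]
(1) By Lemma \ref{descent} for the identity, $\cK(C)$ is spanned by split integral systems. Lemma \ref{pullback} then gives the inclusion. If the cover is \'etale, apply Lemma \ref{descent} to its Galois closure, with $\Sigma=\emptyset$.

(2) Finitely many $\Q$-divisors on $\PP^1$ become integral on a suitably ramified cyclic cover. Apply Lemma \ref{pullback}.

(3) As in (2), the function $\kappa$ of a split system on $(\PP^1)^n$ lies in some $\cK(C)$. By Belyi's theorem \cite{Bel}, $C$ has a finite map to $\PP^1$ that is unramified outside $\{0,1,\infty\}$. Let $C'$ be its Galois closure. By (1) and Lemma \ref{descent}, $\cK(C)\subseteq\cK(C')\subseteq\cP_3$.
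\end{proof}

\section{From arbitrary rings to products of lines}\label{rings}

In this section we show that every Frobenius invariant lies in $\cP$. The main step is the following result.

\begin{theorem}\label{lines}
Let $R$ be a standard graded domain of dimension $n\ge2$ over $K$. Let $J$ be any homogeneous ideal and let $x>0$ be rational. Then the function $q^{1-n}\dim(J^{[q]})_{\lfloor xq\rfloor}$ belongs to $\cP$.
\end{theorem}

We first pass to a hypersurface. Choose a linear system of parameters $x_0,x_2,\dots,x_n$ of $R$. Choose a linear form $x_1$ that generates the fraction field of $R$ over $K(x_0,x_2,\dots,x_n)$. Then $R$ is finite and birational over the subring $R'=K[x_0,\dots,x_n]$. So $cR\subseteq R'$ for some nonzero form $c$, and $\dim R_l/R'_l=O(l^{n-2})$.

Let $J$ be generated by forms $G_j$ of degrees $d_j$, and put $a_j=x-d_j$. Up to $O(q^{n-2})$, the dimension of $(J^{[q]})_{\lfloor xq\rfloor}$ is that of
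$$\sum_{a_j>0}(cG_j)^qR'_{\lfloor a_jq\rfloor}.$$
Discard the indices with $a_j\le0$ and set $x_0=1$. The ring $R'$ becomes $S/(f)$, where $S=K[y_1,\dots,y_n]$. Here $f$ is irreducible of total degree $\nu$, and it is monic and separable of degree $\nu$ in $y_1$. Let $g_1,\dots,g_\mu\in S$ represent the elements $cG_j$. In a general reduction, put
$$U=\sum_{j=1}^\mu g_j^q\,S_{\le a_jq}\subseteq S,\qquad r(\fa)=\dim U/(U\cap\fa)\quad\text{for an ideal }\fa\subseteq S.$$
It remains to prove that $q^{1-n}r(f)\in\cP$. Let $a=\max_ja_j$ and set
$$c_0=\mu\nu(a+1)^{n-1},\qquad c_1=\mu\nu^2(a+1)^{n-2}.$$
The monomials whose exponent of $y_1$ is less than $\nu$ give a basis of $S/(f)$ compatible with the degree filtration. At most $\nu(l+1)^{n-2}$ of them have degree $l$. In particular $r(f)\le c_0q^{n-1}$.

Let $\partial^{[i]}$ be the $i$-th Hasse derivative with respect to $y_1$. Since $f$ is monic with distinct roots,
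\begin{equation}\label{hasse}
f^N\mid P\quad\Longleftrightarrow\quad f\mid\partial^{[i]}P\ \text{ for all }i<N .
\end{equation}

\begin{lemma}\label{thin}
For $1\le N\le q$, we have $0\le N\,r(f)-r(f^N)\le c_1N^2q^{n-2}$.
\end{lemma}
\begin{proof}
For $i<q$, the operator $\partial^{[i]}$ is linear over $q$-th powers, and it does not raise degrees. So it preserves $U$. By \eqref{hasse}, the map $P\mapsto(\partial^{[i]}P)_{i<N}$ embeds $U/(U\cap(f^N))$ in $\big(U/(U\cap(f))\big)^N$. This gives the first inequality.

Let $U'=\sum_jg_j^qS_{\le a_jq-N\nu}$. Then $f^iU'\subseteq U$ for $i<N$. Filtering $S/(f^N)$ by powers of $f$ shows that $r(f^N)\ge N\dim U'/(U'\cap(f))$. By the count of monomials above, $\dim U'/(U'\cap(f))\ge r(f)-c_1Nq^{n-2}$.
\end{proof}

Next we replace the thickened hypersurface by finitely many fat points. Choose subsets $B_2,\dots,B_n\subseteq K$, each with $M$ elements, such that the discriminant of $f$ with respect to $y_1$ vanishes nowhere on the grid $B=\prod_i B_i$. Let $Z$ be the finite set of zeros of $f$ lying over $B$. For integers $N>N'\ge1$, put
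$$\fb_z=\big((y_1-z_1)^N,(y_2-z_2)^{N'},\dots,(y_n-z_n)^{N'}\big),\qquad\fb=\bigcap_{z\in Z}\fb_z .$$

\begin{lemma}\label{sampling}
For general $s$ and all $N>N'\ge1$, we have $f^{N+nN'}\in\fb$. Moreover, every $P\in\fb$ with $\deg P<MN'$ is divisible by $f^{N-N'}$.
\end{lemma}
\begin{proof}
The first assertion holds because $f\in\fm_z$ and $\fm_z^{N+nN'}\subseteq\fb_z$.

For the second, let $Q=\partial^{[i]}P$ with $i<N-N'$. By the Leibniz rule, $Q\in\fm_z^{N'}$ for every $z\in Z$. By \eqref{hasse}, it suffices to show that $f\mid Q$. Suppose not. Since $f$ is irreducible, the norm
$$\mathrm{Nm}(Q)=\prod_{f(\alpha,y_2,\dots,y_n)=0}Q(\alpha,y_2,\dots,y_n)$$
is a nonzero polynomial in $y_2,\dots,y_n$, of degree at most $\nu\deg P$. At each point of $B$, the $\nu$ roots $\alpha$ are power series by Hensel's lemma. So $\mathrm{Nm}(Q)$ vanishes there to order at least $\nu N'$.

Let $\Pi_i=\prod_{b\in B_i}(y_i-b)$. The maximal ideals of the points of $B$ are comaximal, so $\mathrm{Nm}(Q)\in(\Pi_2,\dots,\Pi_n)^{\nu N'}$. This ideal is spanned by the products $y^\beta\Pi^\gamma$ with all $\beta_i<M$ and $|\gamma|\ge\nu N'$. These products have distinct monomials as their leading forms. Hence $\deg\mathrm{Nm}(Q)\ge\nu MN'$, a contradiction.
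\end{proof}

\begin{lemma}\label{boxes}
Fix rational numbers $\delta>\eta>0$, and take $N=\lceil\delta q\rceil$ and $N'=\lceil\eta q\rceil$. Then $q^{-n}r(\fb)\in\cP$.
\end{lemma}
\begin{proof}
Let $A_i$ be the set of $i$-th coordinates of points of $Z$. Put $w_1=\delta$ and $w_i=\eta$ for $i>1$. Choose an integer $b$ larger than all $w_i|A_i|$ and all $\deg g_j+a_j$. Let $V\supseteq U$ be the space of polynomials of degree at most $bq$ in each variable. For large $q$, the map
$$V\longrightarrow\bigoplus_{z\in\prod_iA_i}S/\fb_z$$
is the tensor product of the surjections $k[y_i]_{\le bq}\to\bigoplus_{t\in A_i}k[y_i]/(y_i-t)^{\lceil w_iq\rceil}$.

Its kernel is $\sum_iV_i$, where $V_i\subseteq V$ consists of the multiples of $\prod_{t\in A_i}(y_i-t)^{\lceil w_iq\rceil}$. Let $V_z\subseteq V$ consist of the multiples of $\prod_i\prod_{t\in A_i\setminus\{z_i\}}(y_i-t)^{\lceil w_iq\rceil}$. The image of $V_z$ is exactly the summand indexed by $z$. Thus
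$$V\cap\fb=\sum_iV_i+\sum_{z\in\prod_iA_i\setminus Z}V_z,\qquad q^{-n}\dim(V\cap\fb)\sim b^n-|Z|\delta\eta^{n-1}.$$
Each $V_i$ and each $V_z$ equals $L(qD)$ for a fixed split $\Q$-divisor $D$ on $(\PP^1)^n$.

For an integer $l>n$, replace $S_{\le a_jq}$ in the definition of $U$ by the sum of its subspaces
$$\bigotimes_ik[y_i]_{\le a_jl_iq/l},\qquad l_i\in\Z_{\ge0},\quad l_1+\dots+l_n=l .$$
This sum contains all monomials of degree at most $(1-n/l)a_jq$. The resulting space $U_l\subseteq U$ therefore satisfies $\|q^{-n}\dim U/U_l\|\to0$ as $l\to\infty$. The space $U_l+(V\cap\fb)$ is the image of a split system with one row, so its normalized dimension lies in $\cP$. Since $r(\fb)=\dim\big(U+(V\cap\fb)\big)-\dim(V\cap\fb)$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{lines}:}]
Take a rational $\delta>0$ with $\delta+n\delta^2<1$, and put $\eta=\delta^2$. Choose $M>\eta^{-1}\max_j(\deg g_j+a_j)$, and let $N,N'$ be as in Lemma \ref{boxes}. By Lemma \ref{sampling},
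$$r(f^{N-N'})\le r(\fb)\le r(f^{N+nN'}).$$
By Lemma \ref{thin}, for large $q$,
$$(N-N')\,r(f)-c_1N^2q^{n-2}\le r(\fb)\le(N+nN')\,r(f).$$
Hence $\|\delta^{-1}q^{-n}r(\fb)-q^{1-n}r(f)\|\le(nc_0+c_1)\delta$. Apply Lemma \ref{boxes} and let $\delta$ tend to zero.
\end{proof}

\begin{corollary}\label{allinP}
Every Frobenius invariant over $K$ belongs to $\cP$.
\end{corollary}
\begin{proof}
\textit{Types (2) and (3).} For rational $x$, Theorem \ref{lines} gives $f_{R_s,I_s}(x)\in\cP$. By Lemma \ref{lipschitz}, the values at real $x$ and the integrals in \eqref{fourier} are uniform limits of linear combinations of these values.

\textit{Type (1).} We may assume $d=\dim B\ge1$. Let $I$ be $\fm$-primary, and let $V\ni1$ be a finite-dimensional subspace generating $B$. Then $R=\bigoplus_lV^lz^l\subseteq B[z]$ is a standard graded domain of dimension $d+1$. Complete $z$ to a linear system of parameters $z,t_1z,\dots,t_dz$. After subtracting constants we may assume $t_i\in\fm$, so that $t_i^a\in I$ for some $a$. Let $g_j\in V^b$ generate $I$, and let $J\subseteq R$ be generated by the $(t_iz)^a$ and the $g_jz^b$.

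Put $Q=R/((t_1z)^{aq},\dots,(t_dz)^{aq})$. The direct limit of its graded pieces under multiplication by $z$ is $Q_\infty=B/(t_1^{aq},\dots,t_d^{aq})$. The module $Q/zQ$ vanishes in degrees above $daq+O(1)$. So, for large $q$, the map $Q_l\to Q_\infty$ is onto whenever $l\ge(da+1)q$. Let $x=da+b+1$. Then $(J^{[q]}Q)_{xq}$ maps onto $I^{[q]}Q_\infty$, and therefore
$$0\le\dim(R/J^{[q]})_{xq}-\dim B/I^{[q]}\le\dim Q_{xq}-\dim Q_\infty .$$

Let $\rho$ be the rank of $R$ over $k[z,t_1z,\dots,t_dz]$. A graded free submodule of $R$ of rank $\rho$ gives $\dim Q_{xq}\le\rho(aq)^d+O(q^{d-1})$. An embedding of $B$ in $k[t_1,\dots,t_d]^\rho$ gives $\dim Q_\infty\ge\rho(aq)^d-O(q^{d-1})$. Thus
$$\ehk(B_s,I_s)\sim q^{-d}\dim(R/J^{[q]})_{xq},$$
and Theorem \ref{lines} applies.

\textit{Type (4).} Let $R$ be a homogeneous coordinate ring of $X$. Repeatedly embedding vector bundles as subbundles gives an exact sequence
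$$0\to E\to\cO(m_0)^{r_0}\to\cO(m_1)^{r_1}\to\cdots,$$
with $0<m_0\ll m_1\ll\cdots$ and with maps given by matrices of forms in $R$. It remains exact under Frobenius pullback. By Serre vanishing, for large $q$ the number $h^i(F^{e*}E)$ is a linear combination of the numbers $\dim R_{mq}$ and of ranks of matrices $\Phi^{[q]}$ on spaces $R_{mq}^r$.

Multiplying such a $\Phi$ by a nonzero form does not change the rank, so we may assume that its entries have a large degree $b$. Let $J\subseteq R\#K[z,w]$ be generated by the elements $\sum_i\Phi_{ij}\otimes z^{i(m+1)}w^{b-i(m+1)}$. Different rows involve disjoint sets of monomials in $z,w$ in degree $(b+m)q$. So $\dim(J^{[q]})_{(b+m)q}$ is $mq+1$ times the rank, and Theorem \ref{lines} applies.
\end{proof}

\section{Powers of a single curve}\label{onecurve}

\begin{theorem}\label{genus}
If $C$ has genus at least two, then $\cP_3\subseteq\cK(C)$.
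\end{theorem}

Integral systems prescribe only orders of vanishing divisible by $q$. We obtain fractional orders from fixed components of complete linear series, and we use them near a single point.

Fix $P=K[x_1,\dots,x_N]$ and an ideal $\fa$ primary to $(x_1,\dots,x_N)$. Choose $b$ with $\fq=(x_1^b,\dots,x_N^b)\subseteq\fa$, and put $A_q=P_s/\fa^{[q]}$. On each curve $C$, choose points $c\ne c'$ and a rational function that is a local parameter at $c$. Its pullbacks embed $P$ in the local ring $\cO_o$ of $C^N$ at $o=(c,\dots,c)$, and $A_q=\cO_o/\fa^{[q]}\cO_o$.

\begin{definition}
A family of subspaces $M=M_{s,q}\subseteq A_q^r$ is \textit{definable on $C$} if there are an integral system $(\bD,\Phi)$ on $C^N$ and a matrix $\Psi$ over $K(C^N)$ with the following properties. Each nonzero entry satisfies $\operatorname{div}\Psi_{ij}\ge D_j$ near $o$. For general $s$ and large $q$, the space $M$ is the image of the solution space of the system under $\Psi^{[q]}$.

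The \textit{distance} between two families is $\|q^{-N}\dim(M+M')/(M\cap M')\|$. A family is \textit{approximable} if for each $\varepsilon>0$ there is $g_0$ such that, for every curve of genus at least $g_0$, the family is within $\varepsilon$ of a family definable on that curve.
\end{definition}

\begin{lemma}\label{operations}
The family $A_q^r$ is approximable. Approximable families are closed under limits, direct sums, sums and intersections. They are also closed under taking the image and the kernel of $\Theta^{[q]}$, for any matrix $\Theta$ over $P$. If $M$ is approximable and $C$ has genus at least two, then $q^{-N}\dim M\in\cK(C)$.
\end{lemma}
\begin{proof}
We first work with definable families on a fixed curve. Let $B_0=(b+1)\sum_i\mathrm{pr}_i^*c'$. For large $q$, the space $L(qB_0)$ maps onto $\cO_o/\fq^{[q]}$. So $A_q^r$ is definable.

We claim that a congruence
$$\sum_j\psi_j^qh_j\in\fa^{[q]}\cO_o,\qquad h_j\in L(qD_j),\quad\operatorname{div}\psi_j\ge D_j\text{ near }o,$$
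is equivalent to the solvability of one equation of an integral system with additional unknowns. Let $a_1,\dots,a_t$ generate $\fa$. The congruence says that there are $h'_l\in L(qB_0)$ for which
$$\xi=\sum_j\psi_j^qh_j-\sum_la_l^qh'_l$$
lies in $\fq^{[q]}\cO_o$. Since $B_0$ is ample, there are a multiple $B$ of $B_0$ and a unit $\varphi$ of $\cO_o$ such that all the sheaves $\varphi\psi_j\cO(D_j)$ and $\varphi a_l\cO(B_0)$ lie in $\cO(B)$. Then $\varphi^q\xi\in L(qB)$. The map $L(qB)\to\cO_o/\fq^{[q]}$ is a tensor product of $N$ linear maps, so its kernel is $\sum_iL\big(q(B-b\,\mathrm{pr}_i^*c)\big)$. This proves the claim.

By the claim, the kernel of $\Theta^{[q]}$ on a definable family is definable. Images and direct sums of definable families are clearly definable. Sums and intersections are obtained from these three operations.

Suppose that $M$ is the image of a solution space $Y$, and let $Y_0$ be the kernel of $Y\to M$. By the claim, $Y_0$ is the projection of the solution space of a larger integral system. The kernel of that projection is again the solution space of an integral system. Hence $q^{-N}\dim M$ is a linear combination of three functions $\kappa$.

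All the operations above, as well as the normalized dimension, are Lipschitz for the distance. This gives the closure properties of approximable families. Finally, a curve $C$ of genus at least two has \'etale covers $C'$ of arbitrarily large genus, and $\cK(C')=\cK(C)$ by Proposition \ref{covers}.
\end{proof}

\begin{lemma}\label{diagonal}
For $i\ne j$ and rational $\alpha\ge0$, the family $(x_i-x_j)^{\lceil\alpha q\rceil}A_q$ is approximable.
\end{lemma}
\begin{proof}
We may assume $(i,j)=(1,2)$. Put $\sigma=x_1-x_2$. Since we can multiply by $\sigma^q$, we may also assume $\alpha<1$. Let $C$ have genus $g\ge3$. Choose an integer $m$ with $2\le m\le g-1$ such that
$$\alpha_0:=1-\frac m{g-1}\ \le\ \alpha\ \le\ \alpha_1:=1-\frac{m-2}{g-1}.$$
On $C\times C$, let $\Delta$ be the diagonal, let $F=\mathrm{pr}_1^*c'+\mathrm{pr}_2^*c'$, and put $D=mF+\Delta$. Let $\cO$ be the local ring at $(c,c)$, where $\sigma$ is an equation for $\Delta$. Put $V=\sigma^qL(qD)\subseteq\cO$. We show that, for large $q$, the span of $V$ over the subring $\cO^q$ of $q$-th powers satisfies
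\begin{equation}\label{sandwich}
\sigma^{\lceil\alpha_1q\rceil}\cO\subseteq\cO^q\cdot V\subseteq\sigma^{\lceil\alpha_0q\rceil}\cO .
\end{equation}

Suppose that $h\in L(qD)$ has a pole of order exactly $l$ along $\Delta$. Then $\cO(qmF+l\Delta)|_\Delta$ has a nonzero section. Its degree is $2mq-l(2g-2)$, so $l\le mq/(g-1)$. This gives the second inclusion.

For the first, let $\beta=(m-2)/(g-1)$ and $D'=mF+\beta\Delta\le D$. Let $F_1,F_2$ be the two fibres through $(c,c)$. Each of $D'-F_1$, $D'-F_2$ and $D'-F_1-F_2$ is numerically equivalent to $e_1F_1+e_2F_2+\beta\Delta$ with $e_1,e_2\ge m-1$. Such a class has degree at least $2(m-1)-2(m-2)=2$ on $\Delta$. It has positive degree on every other curve, and positive self-intersection. By Nakai's criterion it is ample, in every characteristic.

Serre vanishing and the Koszul complex of $qF_1,qF_2$ now show that, for large $q$, the space $L(qD')$ maps onto
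$$\sigma^{-\lfloor\beta q\rfloor}\cO\big/(x_1^q,x_2^q)\,\sigma^{-\lfloor\beta q\rfloor}\cO.$$
The ring $\cO$ is finite over $\cO^q$. By Nakayama's lemma, $L(qD')$ generates $\sigma^{-\lfloor\beta q\rfloor}\cO$ over $\cO^q$. Since $q-\lfloor\beta q\rfloor=\lceil\alpha_1q\rceil$, this proves \eqref{sandwich}.

Modulo $(x_1^{bq},x_2^{bq})$, the span $\cO^q\cdot V$ equals $\sum_{0\le e_1,e_2<b}(x_1^{e_1}x_2^{e_2})^qV$. Extend $D$ to $C^N$ by adding the pullbacks of $(b+1)c'$ from the other factors. We obtain a definable family lying between $\sigma^{\lceil\alpha_1q\rceil}A_q$ and $\sigma^{\lceil\alpha_0q\rceil}A_q$. The family $\sigma^{\lceil\alpha q\rceil}A_q$ lies between them too. Each quotient $\sigma^lA_q/\sigma^{l+1}A_q$ has dimension at most $(bq)^{N-1}$. So the distance between the two families is at most $2b^{N-1}/(g-1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{genus}:}]
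Let $(\bD,\Phi)$ be one of the systems on $(\PP^1)^n$ that span $\cP_3$. We may change the divisors by principal divisors, absorbing the rational functions into the columns of $\Phi$. So we may assume
$$D_j^{(i)}=(t-\gamma_{ij})[\infty]-\alpha_{ij}[0]-\beta_{ij}[1],$$
where $t$ is a positive integer and $\alpha_{ij},\beta_{ij},\gamma_{ij}\ge0$. Give $S=K[u_1,v_1,\dots,u_n,v_n]$ its natural $\Z^n$-grading. Homogenizing identifies $L(qD_j)$ with the part of degree $(tq,\dots,tq)$ of the ideal $M_j$ generated by
$$\prod_iu_i^{\lceil\alpha_{ij}q\rceil}(u_i-v_i)^{\lceil\beta_{ij}q\rceil}v_i^{\lceil\gamma_{ij}q\rceil}.$$
After clearing denominators, the entries of $\Phi$ become forms of a common degree $(e,\dots,e)$.

Let $k_{\bl}$ be the nullity of $\Phi^{[q]}$ on $\bigoplus_j(M_j)_{\bl}$. For rational $0<\theta<1$, set
$$\kappa_\theta=\theta^{-n}q^{-2n}\sum_{tq\le l_1,\dots,l_n<(t+\theta)q}k_{\bl}.$$
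By Lemma \ref{monotone}, $\|\kappa_\theta-\kappa(\bD,\Phi)\|\to0$ as $\theta\to0$. It suffices to show that $\kappa_\theta\in\cK(C)$.

Take $N=3n$ and $P=S[w_1,\dots,w_n]$. As the coordinates $x_1,\dots,x_N$, take the elements $w_i$, $w_i+u_i$ and $w_i+v_i$. Then $u_i$, $v_i$ and $u_i-v_i$ are differences of coordinates. Let $\fa$ be generated by all $w_i$, $u_i^{a}$ and $v_i^{a}$, where $a=t+e+1$. Give the $w_i$ degree zero. In the degrees $\bl$ with all $l_i<aq$,
$$(A_q)_{\bl}=S_{\bl}\otimes k[w_1,\dots,w_n]/(w_1^q,\dots,w_n^q).$$

Let $M'_j\subseteq A_q$ be the intersection of the $3n$ principal ideals generated by the factors in the definition of $M_j$. In the degrees just described, it agrees with $M_jA_q$. Let $Y\subseteq A_q^r$ be the kernel of $\Phi^{[q]}$ on $\bigoplus_jM'_j$. By Lemmas \ref{operations} and \ref{diagonal}, $Y$ is approximable.

The family $\fn_i(\tau)=(u_i,v_i)^{\lceil\tau q\rceil}A_q$ is also approximable for rational $\tau>0$. Indeed, for every $l$, the approximable family
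$$\sum_{j=0}^l\Big(u_i^{\lceil j\tau q/l\rceil}A_q\cap v_i^{\lceil(l-j)\tau q/l\rceil}A_q\Big)$$
lies between $\fn_i(\tau+\tau/l)$ and $\fn_i(\tau)$. Therefore the graded subspaces
$$Y_1=Y\cap\bigcap_i\fn_i(t)A_q^r,\qquad Y_2=Y_1\cap\sum_i\fn_i(t+\theta)A_q^r$$
are approximable. The quotient $Y_1/Y_2$ consists of the pieces of $Y$ with $tq\le l_i<(t+\theta)q$ for all $i$. In these degrees $l_i+eq<aq$, so $\dim Y_{\bl}=q^nk_{\bl}$. Hence
$$\theta^n\kappa_\theta=q^{-N}(\dim Y_1-\dim Y_2),$$
which lies in $\cK(C)$ by Lemma \ref{operations}.
\end{proof}

\section{From linear systems to Hilbert-Kunz multiplicities}\label{ideals}

\begin{theorem}\label{toideals}
For every embedded curve $C$, we have $\cK(C)\subseteq\cH(C)$.
\end{theorem}

The proof uses one extra factor of $C$ to turn a matrix into an ideal. Further factors isolate a single degree from the total colength.

\begin{proof}
Let $A$ be the coordinate ring of $C$ and $\delta$ the degree of $C$, and write $T_n=T_n(C)$. By Lemma \ref{descent}, it suffices to treat a system in which every $D_j$ is $m$ times a split hyperplane section, with $m\ge2$. For large $q$, we then have $L(qD_j)\cong(T_n)_{mq}$.

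After clearing denominators, $\Phi$ is an $r'\times r$ matrix over $(T_n)_b$, with $r'\ge1$. Multiplying by a nonzero form, we may assume $b\ge(r'+1)(m+2)$. Let $\rho(u)$ be the rank of $\Phi^{[q]}$ on $(T_n)_u^r$. We must show that $q^{-n}\rho(mq)\in\cH(C)$.

Choose a linear system of parameters $z,w$ of $A$, and put $\mu_i=z^iw^{b-i}$. The ring $\bigoplus_lH^0(C,\cO(l))$ contains $A$ and agrees with it in large degrees. It is free of rank $\delta$ over $k[z,w]$, with a basis in nonnegative degrees. Counting monomials gives two facts.
\begin{enumerate}
\item If the indices $i$ are at least $m+2$ apart and $u<(m+2)q$, then the spaces $\mu_i^qA_u$ are linearly independent.
\item If $0=i_0<\dots<i_t=b$, then, uniformly in $u\ge0$,
$$\dim\sum_j\mu_{i_j}^qA_u=\delta\Big(u+\sum_{j=1}^t\min\big((i_j-i_{j-1})q,u\big)\Big)+O(1).$$
This sum of subspaces is all of $A_{bq+u}$ when $u\ge(b+1)q$ and $q$ is large.
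\end{enumerate}

Let $J_1\subseteq T_{n+1}$ be generated by $(T_n)_b\otimes\mu_0$ and $(T_n)_b\otimes\mu_b$. These elements have no common zero on $C^{n+1}$, so $J_1$ has finite colength. Let $J_0$ be generated by $J_1$ and the $r$ elements $\sum_{i=1}^{r'}\Phi_{ij}\otimes\mu_{i(m+2)}$. Put
$$\phi(u)=\dim(J_0^{[q]})_{bq+u}-\dim(J_1^{[q]})_{bq+u}.$$
By (1), $\phi(u)=\rho(u)\dim A_u$ for $u<(m+2)q$.

In $A$, consider the ideals $\fa_0=(\mu_0,\mu_m,\mu_{2m},\mu_b)$ and $\fa_1=(\mu_0,\mu_{m-1},\mu_{2m},\mu_b)$, and put
$$\psi(u)=\dim(\fa_0^{[q]})_{bq+u}-\dim(\fa_1^{[q]})_{bq+u}.$$
By (2), $\psi(u)=0$ for $u\ge(b+1)q$, and $\psi(u)=\delta q\,\tau(u/q)+O(1)$, where
$$\tau(x)=2\min(m,x)-\min(m-1,x)-\min(m+1,x)=\max(1-|x-m|,0).$$

For $l\ge1$ and $\epsilon\in\{0,1\}^{l+1}$, let $J_\epsilon=J_{\epsilon_0}\#\fa_{\epsilon_1}\#\cdots\#\fa_{\epsilon_l}\subseteq T_{n+l+1}$. This ideal has finite colength and is generated in degree $b$. By \eqref{segre},
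$$\sum_\epsilon(-1)^{|\epsilon|}\dim T_{n+l+1}/J_\epsilon^{[q]}=-\sum_{u\ge0}\phi(u)\psi(u)^l .$$
The ring $T_{n+l+1}$ has dimension $n+l+2$, and the terms with $u>(m+1)q$ contribute $O(q^{n+2})$. Dividing by $q^{n+l+2}$ gives
$$\sum_\epsilon(-1)^{|\epsilon|}\ehk(T_{n+l+1},J_\epsilon)\sim-\delta^{l+1}\int_{m-1}^{m+1}q^{-n}\rho(\lfloor xq\rfloor)\,x\,\tau(x)^l\,dx .$$

So the average of $q^{-n}\rho(\lfloor xq\rfloor)$ against the probability measure proportional to $x\,\tau(x)^l\,dx$ lies in $\cH(C)$. These measures concentrate at $x=m$ as $l\to\infty$. By Lemma \ref{monotone}, there is a constant $c$ such that, on $[m-1,m+1]$,
$$q^{-n}\big|\rho(\lfloor xq\rfloor)-\rho(mq)\big|\le c\,|x-m|+O(1/q).$$
Hence the averages converge to $q^{-n}\rho(mq)$ with respect to $\|\cdot\|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems A and B:}]
A Frobenius invariant lies in $\cP$ by Corollary \ref{allinP}. Theorem A follows from Proposition \ref{covers}(2) and Theorem \ref{toideals}. If $K=\Qb$ and $C$ has genus at least two, then Proposition \ref{covers}(3), Theorem \ref{genus} and Theorem \ref{toideals} give
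\begin{equation}\label{chain}
\cP=\cP_3\subseteq\cK(C)\subseteq\cH(C).
\end{equation}
This proves Theorem B.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary C:}]
Assume (a). By Theorem B, or by Theorem A over a general $K$, every Frobenius invariant has a limit. This gives (b), and it gives pointwise convergence of the density functions. The convergence is uniform by Lemma \ref{lipschitz}, so (c) holds. By \eqref{fourier} and the common bound on the supports, (c) implies (d). Finally, (a) is a special case of (b), and it follows from (d) by evaluating at $y=0$.
\end{proof}

\begin{remark}
By Corollary \ref{allinP}, $\cH(C)\subseteq\cP$, so all the inclusions in \eqref{chain} are equalities. This has a consequence that does not depend on whether the limits exist. Take any sequence of primes of $\Qb$ whose residue characteristics tend to infinity. If the Hilbert-Kunz multiplicities on the powers of one curve of genus at least two converge along this sequence, then so do all Frobenius invariants of types (1)--(3). Their limits are determined by the limits on that curve.
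\end{remark}

\begin{remark}
By the associativity formula, the hypothesis that $B$ is a domain can be dropped in Theorems A and B. The F-signature of a Gorenstein local ring is a difference of two Hilbert-Kunz multiplicities \cite{HL}. So both theorems also apply to F-signatures of Gorenstein singularities.
\end{remark}

\end{document}
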